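\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf{Remark}}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\CD}{{\mathcal{D}}}
\newcommand{\CH}{{\mathcal{H}}}
\newcommand{\CK}{{\mathcal{K}}}
\newcommand{\CL}{{\mathcal{L}}}
\newcommand{\CM}{{\mathcal{M}}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\co}{{\rm co}}
\newcommand{\End}{{\rm End}}
\newcommand{\Prim}{{\rm Prim}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rk}[2]{|#1\rangle\langle #2|}
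\renewcommand{\o}{{}_{\scriptscriptstyle{(1)}}}
\renewcommand{\t}{{}_{\scriptscriptstyle{(2)}}}
\newcommand{\z}{{}_{\scriptscriptstyle{(0)}}}
\allowdisplaybreaks

\begin{document}

\title{Haar integrals on compact $*$-Hopf algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hopf algebroid, $*$-structure, compact quantum groupoid, Haar integral, Peter-Weyl theorem, Tannaka-Krein duality}
\subjclass[2020]{16T05, 46L67, 46L08, 18M40}

\begin{abstract}
We prove that Haar integrals exist on compact $*$-Hopf algebroids over an arbitrary unital $C^*$-algebra $B$. Compact means spanned by coefficients of unitary comodules with conjugates and admitting a $C^*$-norm. No flatness, semisimplicity or invariant functional is assumed. We show that every orbit carries positive invariant integrals and that these are jointly faithful. In the separable case, they can be assembled into a $B$-valued Haar integral of full support if and only if there is some conditional expectation of full support onto $B$. When there is only one orbit, we obtain a Peter-Weyl theorem and a Tannaka-Krein duality with actions of unitary tensor categories on $B$. In that case the weakest $*$-structure of Beggs, Han and Majid, a $*$-bialgebroid pair, always comes from their strongest, a full $*$-Hopf algebroid.
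\end{abstract}
\maketitle

\section{Introduction}

Hopf algebroids, either with an antipode \cite{BS} or with invertible Galois maps \cite{Sch}, describe quantum groupoids whose space of objects may itself be noncommutative. Beggs, Han and Majid \cite{BHM} recently supplied them with $*$-structures in order to be able to speak of unitarity. They gave a strong version, the full $*$-Hopf algebroid, and weaker versions, the $*$-bialgebroid and $*$-Hopf algebroid pairs. Their axioms produce bar categories but do not involve positivity. For Hopf algebras, positivity is the subject of Woronowicz's theory of compact quantum groups \cite{Wor87,Wor88,DK}. Its main point is that the Haar state is not an axiom. It can be proved to exist, and leads to the Peter-Weyl theorem, the regular representation and Tannaka-Krein duality.

For quantum groupoids over a general base, invariant integrals have instead been postulated. This is so for the compact quantum groupoids of Landsman \cite{Lan} and Timmermann \cite{Tim08}, for measured and locally compact quantum groupoids \cite{Les,KVD}, and in the integration theory of multiplier Hopf algebroids \cite{Tim16}. The general existence theorems that we know of concern special bases. They cover finite-dimensional weak Hopf $C^*$-algebras \cite{BNS}, discrete commutative bases \cite{Hay,DC} and continuous fields of compact quantum groups \cite{Bla}. There is also an algebraic Tannaka duality over a noncommutative base \cite{Hai,Szl}, which relies on flatness and does not address positivity.

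In the present paper we derive the Haar integral over any unital $C^*$-algebra $B$. Our hypotheses, in Definition~\ref{defcompact}, are modelled on compact matrix quantum groups. The algebroid $\CL$ should be spanned by coefficients of unitary comodules with conjugates and should embed in a $C^*$-algebra, with source and target maps $s,t$ preserving $*$. The elements of $B$ on which $s$ and $t$ agree then form an algebra $C(\Omega)$, and we regard $\Omega$ as the space of orbits. There are three main results. Theorem~\ref{thmorbit} shows for a compact full $*$-Hopf algebroid that each state on a fibre $B_\omega$, $\omega\in\Omega$, determines a unique invariant integral $\CL\to B_\omega$, and that these integrals are positive and jointly faithful. They cannot always be chosen to depend continuously on $\omega$. Theorem~\ref{thmglobal} gives the exact condition in the separable case: there is a Haar integral $\CL\to B$ of full support as soon as there is any conditional expectation of full support, with no invariance required of it. Theorem~\ref{thmTK} shows that compact $*$-bialgebroids with one orbit are the same thing as actions of unitary tensor categories on $B$. They have a Peter-Weyl decomposition, and their antipode and $*$-algebra structure come for free.

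The usual arguments for quantum groups are not available here. Coefficient spaces are infinite-dimensional, $\CL$ need not be flat over $B$, and states on $\CL$ cannot be convolved since the coproduct lands in $\CL\ot_B\CL$. After the preliminaries in Section~\ref{secpre}, we therefore work in Section~\ref{seccompact} with operator-valued bimodule maps, which can be convolved. The Dauns-Hofmann theorem provides enough of them, and the key step is that a vector which is invariant in a measurable sense along one orbit is automatically continuous and extends to a global invariant. Section~\ref{secorbit} proves positivity. Section~\ref{secglobal} constructs the global integral as an infinite product of contractions, using a minimal-norm argument in the tradition of Alaoglu and Birkhoff. Section~\ref{secTK} contains the duality. The bialgebroid attached there to a tensor functor is the standard one \cite{Hai,Szl}, and its $*$-algebra is the symmetric enveloping algebra of Popa and Longo-Rehren \cite{Pop,LR95,JP}. The new point is that there are no other compact examples with one orbit. The fibrewise view of rigid $C^*$-categories with non-simple unit, which we use throughout, goes back to Zito \cite{Zit}.

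\section{Preliminaries}\label{secpre}

Throughout, $B$ is a nonzero unital $C^*$-algebra, representations are unital and tensor products are algebraic. We use standard facts about $C^*$-algebras \cite{Ped}, Hilbert modules \cite{Lance} and $C^*$-tensor categories \cite{LR97,NT}.

\subsection{$*$-structures}
Let $(\CL,s,t,\Delta,\eps)$ be a left $B$-bialgebroid, with the conventions of \cite{BHM}. Thus $s$ is an algebra map, $t$ an antialgebra map, their images commute, and $\CL$ is a $B$-coring for $a.x.b=s(a)t(b)x$. The coproduct $\Delta x=x\o\ot x\t$ lies in $\CL\ot_B\CL$, where $t(b)x\ot y=x\ot s(b)y$.

We call $\CL$ a {\em $*$-bialgebroid} if it has an antilinear algebra automorphism $\theta$ with
\[ \theta^2=\id,\quad \theta(s(b))=t(b^*),\quad \Delta(\theta x)=\theta(x\t)\ot\theta(x\o),\quad \eps(\theta x)=\eps(x)^*.\]
This is equivalent to a $*$-bialgebroid pair as in \cite[Sec.~4.1]{BHM}. A pair gives $\theta=\Phi^{-1}\circ\circledast$, and $\theta$ gives the pair $(\CL,\CL^{op})$ with $\Phi=\id$, $\circledast=\theta$.

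A {\em full Hopf algebroid} has an invertible antialgebra map $S$ with $St=s$ and
\begin{align}
S(x\o)\o x\t\ot S(x\o)\t&=1\ot S(x),\label{S1}\\
S^{-1}(x\t)\o\ot S^{-1}(x\t)\t x\o&=S^{-1}(x)\ot 1.\label{S2}
\end{align}
Applying $\id\ot\eps$ to (\ref{S1}) gives $S(x\o)x\t=t(\eps(Sx))$. The right coproduct and counit are given by $\Delta_R(Sx)=S(x\t)\ot S(x\o)$ and $\eps_R=\eps S$. It is a {\em full $*$-Hopf algebroid} \cite[Sec.~3]{BHM} if $\CL$ is a $*$-algebra with
\begin{equation}\label{fullstar}
\begin{gathered}
t(b)^*=t(b^*),\quad s(b)^*=S^{-1}t(b^*),\\
\eps(x^*)=\eps_R(x)^*,\quad \Delta_R(x^*)=x\o{}^*\ot x\t{}^*.
\end{gathered}
\end{equation}
In this paper we always require in addition that $s(b)^*=s(b^*)$, or equivalently that $Ss=t$. Then $\theta(x)=S(x)^*$ makes $\CL$ a $*$-bialgebroid. Indeed, $\theta^2=\id$ is shown in \cite[Sec.~3]{BHM}, the coproduct condition follows from the two formulae for $\Delta_R$, and the counit condition from uniqueness of the counit.

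\subsection{Hilbert modules}
A finitely generated projective (f.g.p.) right Hilbert $B$-module $E$ has a finite frame $(e_i)$, so that $\xi=\sum_i e_i\ip{e_i}{\xi}$. All $B$-linear maps between such modules are adjointable. For any Hilbert module $E$ and closed ideal $J$, we have $EJ=\{\xi\mid \ip\xi\xi\in J\}$, and $E/EJ$ is a Hilbert $B/J$-module with the quotient norm.

Suppose that $C(\Omega)$ is a unital $C^*$-subalgebra of the centre of $B$. For $\omega\in\Omega$ with maximal ideal $m_\omega$, we set
\[ I_\omega=m_\omega B,\quad B_\omega=B/I_\omega,\quad E_\omega=E/EI_\omega.\]
The function $\omega\mapsto\|\xi_\omega\|$ is upper semicontinuous with supremum $\|\xi\|$. Hence a strict upper bound at $\omega$ persists on a neighbourhood, and local choices obeying convex conditions of this kind can be combined by a finite partition of unity on $\Omega$. We refer to this as {\em patching}. The same applies to left Hilbert modules.

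\subsection{Unitary comodules}
A right comodule is a right $B$-module $E$ with a coaction $\delta\eta=\eta\z\ot\eta\o\in E\ot_B\CL$ of the coring $\CL$. It is a bimodule by $b\eta=\eta\z\eps(\eta\o s(b))$, and
\[ \delta(b\eta)=\eta\z\ot\eta\o t(b),\quad b\eta\z\ot\eta\o=\eta\z\ot\eta\o s(b).\]
Comodules form a monoidal category under $\ot_B$, with $\delta(\eta\ot\eta')=\eta\z\ot\eta'\z\ot\eta'\o\eta\o$ and unit $B$, where $\delta b=1\ot t(b)$; see \cite{Boe}. Morphisms are bimodule maps.

\begin{definition}
A {\em unitary comodule} of a $*$-bialgebroid is a comodule $E$ which is an f.g.p.\ right Hilbert $B$-module and whose {\em coefficients} $u(\xi,\eta)=s(\ip{\xi}{\eta\z})\eta\o$ obey
\[\theta(u(\xi,\eta))=u(\eta,\xi).\]
\end{definition}

For a Hopf $*$-algebra this is the usual condition $S(u_{ij})=u_{ji}^*$. We write $E^\co=\{\zeta\mid\delta\zeta=\zeta\ot1\}$ for the invariant vectors and identify them with morphisms $B\to E$. They commute with $B$.

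\begin{lemma}
The left action on a unitary comodule is a $*$-representation, tensor products of unitary comodules are unitary, and adjoints of morphisms are morphisms. For a morphism $T$ and an invariant $\zeta$,
\begin{gather}
u(\xi a,\eta b)=s(a^*)t(b)u(\xi,\eta),\qquad u(a\xi,b\eta)=u(\xi,\eta)s(a^*)t(b),\label{ubim}\\
\Delta u(\xi,\eta)=\sum_i u(\xi,e_i)\ot u(e_i,\eta),\qquad \eps(u(\xi,\eta))=\ip\xi\eta,\label{ucop}\\
u(\xi',\eta')u(\xi,\eta)=u(\xi\ot\xi',\eta\ot\eta'),\label{uprod}\\
u(\xi,T\eta)=u(T^*\xi,\eta),\quad u(\xi,\zeta)=s(\ip\xi\zeta),\quad u(\zeta,\eta)=t(\ip\zeta\eta).\label{unat}
\end{gather}
\end{lemma}
\begin{proof}
We have $\ip{\xi}{b\eta}=\eps(u(\xi,\eta)s(b))$. Using $\theta$, its adjoint is $\eps(u(\eta,\xi)t(b^*))=\ip{\eta}{b^*\xi}$, which is the first claim. Then (\ref{ubim})--(\ref{uprod}) restate the comodule identities, since $\delta\eta=\sum_i e_i\ot u(e_i,\eta)$, and (\ref{uprod}) shows that tensor products are unitary. A $B$-linear map $T$ is a morphism exactly when the first equation of (\ref{unat}) holds, and $\theta$ turns this into the same equation for $T^*$. The second equation expresses invariance and the third is its image under $\theta$.
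\end{proof}

A {\em conjugate} of $E$ is a unitary comodule $\bar E$ with invariants $R\in\bar E\ot_BE$ and $\bar R\in E\ot_B\bar E$ such that $(\bar R^*\ot1)(1\ot R)=1$ and $(R^*\ot1)(1\ot\bar R)=1$. We then define $j:E\to\bar E$ by $\ip{j\xi}{\zeta}=\bar R^*(\xi\ot\zeta)$. This is a bounded antilinear map with
\begin{equation}\label{j}
j(a\xi b)=b^*(j\xi)a^*,\quad \bar R=\sum_ie_i\ot je_i,\quad R^*(j\xi\ot\eta)=\ip\xi\eta,
\end{equation}
and its inverse is the corresponding map for $\bar E$ with $R,\bar R$ interchanged. We let $\CC=\CC(\CL)$ be the category of unitary comodules that have a conjugate. It is closed under direct sums, tensor products, conjugates and ranges of projections. In particular, sums and products of coefficients of objects of $\CC$ are again such coefficients.

\section{Compact $*$-bialgebroids}\label{seccompact}

\begin{definition}\label{defcompact}
A $*$-bialgebroid $\CL$ over $B$ is {\em compact} if
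\begin{enumerate}
\item[(C1)] it is spanned by coefficients of objects of $\CC$;
\item[(C2)] it is a unital subalgebra of a $C^*$-algebra $A$ such that $s,t:B\to A$ preserve $*$.
\end{enumerate}
A full $*$-Hopf algebroid is compact if these hold with $\CL$ a $*$-subalgebra of $A$.
\end{definition}

It is enough to check (C1) on algebra generators. Note that $\Delta,\eps,\theta$ are not assumed to be bounded. For the rest of this section $\CL$ is a compact $*$-bialgebroid. By (\ref{ubim}), $u:E\times E\to A$ is continuous, so morphism spaces are closed and $\CC$ is a rigid $C^*$-tensor category. The endomorphisms of its unit form a $C^*$-subalgebra
\[ Z=\{b\in B\mid s(b)=t(b)\}=C(\Omega)\]
of the centre of $B$. We call the points of $\Omega$ {\em orbits}, and say that $\CL$ is {\em ergodic} if $Z=\C$. By (\ref{unat}), $E^\co$ is a Hilbert $Z$-module. Its image $E^\co_\omega\cong E^\co/E^\co m_\omega$ in $E_\omega$ is thus a Hilbert space.

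\begin{example}
The CQG algebras of \cite{DK} are compact over $\C$. For a finite group $G$ acting on a compact space $Y$, the function algebra $C(Y\times G)$ of the action groupoid is compact over $C(Y)$, with $\Omega=Y/G$. For a discrete group $\Gamma$ acting on $Y$, the algebraic crossed product $C(Y)\rtimes\Gamma$ with $s=t$ and $\Gamma$ grouplike is compact with $\Omega=Y$. In this last case $s(Z)$ need not be central in $\CL$. Examples over noncommutative bases appear in Section~\ref{secTK}.
\end{example}

\subsection{Transitivity on an orbit}
Given a representation of $B$ on a Hilbert space $\CH$, let $\CM_\CH$ be the space of linear maps $f:\CL\to\mathbb B(\CH)$ with $f(s(a)t(b)x)=af(x)b$. It is a $*$-algebra with unit $\eps$ under
\[ (ff')(x)=f(x\o)f'(x\t),\qquad f^\dagger(x)=f(\theta x)^*.\]
We view $\eta\in E$ as the operator $v\mapsto\eta\ot v$ from $\CH$ to the Hilbert space $E\ot_B\CH$. By (\ref{ucop}) and unitarity, $\CM_\CH$ has a unital $*$-representation on $E\ot_B\CH$ given by
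\[ f_E=\sum_{i,l}e_if(u(e_i,e_l))e_l^*,\qquad \xi^*f_E\eta=f(u(\xi,\eta)).\]

\begin{lemma}\label{lemf}
Let $v,w\in\CH$ be unit vectors and $\psi$ a state of $A$ with $\psi(s(a)t(b))=\ip{v}{av}\ip{w}{bw}$. Then there is $f\in\CM_\CH$ with Hilbert-Schmidt values such that
\[ f(1)=\rk vw,\quad \|f(x)\|_2\le\|x\|,\quad \ip{v}{f(x)w}=\psi(x).\]
\end{lemma}
\begin{proof}
Let $v_\psi$ be the cyclic vector of $\psi$. The map $s(a)t(b)v_\psi\mapsto a\rk vwb$ extends to an isometry from a closed subspace of the GNS space into the Hilbert-Schmidt operators. Extend it by zero to a partial isometry $W$. The subspace reduces $s(B)$ and $t(B)$, so $f(x)=W(xv_\psi)$ has the stated properties.
\end{proof}

The next result says that any two `points' of an orbit are joined by an `arrow'. Its first step adapts the pure state argument in Takesaki's theorem on the minimal tensor norm.

\begin{proposition}\label{proptrans}
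For any $\omega\in\Omega$ and states $\phi,\phi'$ of $B_\omega$, there is a state $\psi$ of $A$ with $\psi(s(a)t(b))=\phi(a)\phi'(b)$ for all $a,b\in B$.
\end{proposition}
\begin{proof}
For $p,q\in\Prim B$, write $p\sim q$ if $s(a)t(b)\neq0$ whenever $a\notin p$ and $b\notin q$.

(1) We show that $\psi$ exists if $\phi,\phi'$ are pure states of $B$ whose representations have kernels $p\sim q$. Let $a,b\geq0$ with $\phi(a)=\phi'(b)=0$. If $s(a)+t(b)\geq2\gamma>0$ then $s((\gamma-a)_+)t((\gamma-b)_+)=0$. This is impossible as $\phi((\gamma-a)_+)=\phi'((\gamma-b)_+)=\gamma$. So some state of $A$ vanishes on $s(a)$ and $t(b)$. Such pairs $(a,b)$ are closed under addition, so by compactness one state $\psi$ works for all of them. A pure state is the only state vanishing on the positive part of its kernel, hence $\psi s=\phi$ and $\psi t=\phi'$. For any $b\geq0$, the positive functional $\psi(s(\,\cdot\,)t(b))$ is dominated by $\|b\|\phi$, so it equals $\phi'(b)\phi$.

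(2) We show that $\sim$ is an equivalence relation. If $s(a)t(b)=0$ then $acb=\eps(s(a)t(b)s(c))=0$ for all $c$, which gives reflexivity as primitive ideals are prime. Symmetry follows by applying $\theta$. Let $p\sim q\sim r$, $a\notin p$ and $b\notin r$. Take $\CH=\CH_p\oplus\CH_q\oplus\CH_r$, a sum of irreducible representations with these kernels, and unit vectors $v,w,v'$ in the respective summands with $av\neq0$ and $b^*v'\neq0$. By (1) and Lemma~\ref{lemf}, there are $f,f'\in\CM_\CH$ with $f(1)=\rk vw$ and $f'(1)=\rk{w}{v'}$. Then $(ff')(s(a)t(b))=\rk{av}{b^*v'}\neq0$. Hence $p\sim r$.

(3) The relation is closed in $\Prim B\times\Prim B$ by its definition, and $\Prim B$ is compact. Hence classes are closed and compact, and saturations of closed sets are closed. By the tube lemma, two distinct classes have open neighbourhoods $U,U'$ such that $U\times U'$ misses the relation. These are disjoint, and removing from each the saturation of its complement makes them saturated. So $\Prim B/\!\sim$ is compact Hausdorff.

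By the Dauns-Hofmann theorem, a real continuous function on this quotient is given by a central self-adjoint $z\in B$. We claim that $z\in Z$. In an irreducible representation $\pi$ of $C^*(s(B),t(B))$, the algebra $\pi(s(B))''$ is a factor with $\pi(t(B))$ in its commutant. So $\pi(s(a)t(b))\neq0$ whenever $\pi(s(a))$ and $\pi(t(b))$ are nonzero. Any primitive ideals $p\supseteq\ker\pi s$ and $q\supseteq\ker\pi t$ therefore obey $p\sim q$, and $\pi(s(z))=z(p)=z(q)=\pi(t(z))$. Thus $s(z)=t(z)$.

It follows that all primitive ideals containing $I_\omega$ are equivalent, and (1) proves the statement for pure states of $B_\omega$. The set of pairs $(\phi,\phi')$ for which $\psi$ exists is closed and is convex in each variable, so it contains all pairs.
\end{proof}

\subsection{Averaging over the isotropy}
The map $\Pi_\omega$ below corresponds classically to averaging over all arrows between two given points of an orbit.

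\begin{proposition}\label{propPi}
For $E\in\CC$ and $\omega\in\Omega$, the space $E^\co_\omega$ is finite-dimensional. There is a well-defined linear map
\begin{equation}\label{Pi}
\Pi_\omega:\CL\to B_\omega\ot B_\omega,\qquad \Pi_\omega(u(\xi,\eta))=\sum_k\ip{\xi}{\zeta_k}\ot\ip{\zeta_k}{\eta},
\end{equation}
where $(\zeta_k)$ is an orthonormal basis of $E^\co_\omega$.
\end{proposition}
\begin{proof}
Let $\CH$ be the universal representation of $B_\omega$. Let $V_\omega(E)$ be the space of bounded operators $\zeta:\CH\to E\ot_B\CH$ with $f_E\zeta=\zeta f(1)$ for all $f\in\CM_\CH$. It contains $E^\co_\omega$ and is additive in $E$. We prove the statement with $V_\omega(E)$ in place of $E^\co_\omega$, and then show that the two are equal.

(1) {\em $V_\omega(E)$ is a finite-dimensional Hilbert space contained in $E_\omega$.} By Proposition~\ref{proptrans} and Lemma~\ref{lemf}, every rank one operator has the form $f(1)$. For $\zeta,\zeta'\in V_\omega(E)$, the operator $\zeta^*\zeta'$ commutes with all $f(1)$ and so is a scalar. In particular $V_\omega(B)=\C1$. Fix a unit vector $w$. If $f$ is given by Lemma~\ref{lemf} with $v=w$, then $f_E$ is compact and fixes $\zeta w$ for all $\zeta\in V_\omega(E)$. As $\zeta\mapsto\zeta w$ is isometric, the dimension is finite.

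Let $\zeta\in V_\omega(E)$ and $c_i=e_i^*\zeta$. Taking $f=\eps(\,\cdot\,)T$ with $T\in B_\omega'$ shows that $c_i\in B_\omega''=B_\omega^{**}$. Let $\Sigma$ be the compact set of states $\psi$ of $A$ with $\psi(s(a)t(b))=\psi(s(a))\ip{w}{bw}$. By Proposition~\ref{proptrans}, $\psi\mapsto\psi s$ maps $\Sigma$ onto the state space of $B_\omega$, so it is a quotient map. Given $\gamma>0$, choose $b_l\in B$ with $\|c_lw-b_lw\|<\gamma$. For $\psi\in\Sigma$, choose a unit vector $v$ representing $\psi s$ and take $f$ from Lemma~\ref{lemf}. Then $\zeta v=f_E\zeta w$, so that $\ip{v}{c_iv}=\sum_l\ip{v}{f(u(e_i,e_l))c_lw}$ and
\[ \Big|(\psi s)(c_i)-\psi\Big(\sum_lt(b_l)u(e_i,e_l)\Big)\Big|\leq\gamma\sum_l\|u(e_i,e_l)\|.\]
The $b_l$ do not depend on $\psi$. Hence $\psi\mapsto(\psi s)(c_i)$ is continuous on $\Sigma$, and $c_i$ is weak$^*$ continuous on the state space of $B_\omega$. By Kadison's function representation, $c_i\in B_\omega$. So $\zeta=\sum_ie_ic_i\in E_\omega$.

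(2) {\em Formula (\ref{Pi}) is well defined when $(\zeta_k)$ is an orthonormal basis of $V_\omega(E)$.} Using direct sums, it is enough to show that the right hand side vanishes if $u(\xi,\eta)=0$. An operator commuting with all $f_E$ preserves $V_\omega(E)$, as does its adjoint. It therefore commutes with $X=\sum_k\zeta_kT\zeta_k^*$ for any $T\in\mathbb B(\CH)$. By the bicommutant theorem, $X$ is a weak limit of operators $f_E$. Since $\xi^*f_E\eta=0$, we get $\sum_k\ip{\xi}{\zeta_k}T\ip{\zeta_k}{\eta}=0$ for all $T$, and taking $T$ of rank one gives the claim. Note that $\Pi_\omega$ is a bimodule map and $\Pi_\omega(1)=1\ot1$.

(3) {\em Let $g$ be a linear map from $\CL$ to a Hilbert space representation of $B_\omega$, with $g(s(b)x)=bg(x)$. If $\zeta\in E$ and $\zeta_\omega\in V_\omega(E)$ then}
\begin{equation}\label{ginv} g(u(\xi,\zeta))=\ip\xi\zeta g(1).\end{equation}
Every cyclic representation embeds in $\CH$, so we may assume that $g$ takes values in $\CH$. We have $g(t(I_\omega)\CL)=0$ because $s=t$ on $Z$. For $x,y\in\CL$ with $\Pi_\omega(y)=\sum_ra_r\ot b_r$, the operator $\sum_r\rk{g(t(a_r)x)}{w}b_r$ is thus well defined, and it depends only on $x\ot y\in\CL\ot_B\CL$. Composing with $\Delta$ gives $f\in\CM_\CH$ with
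\[ f(u(\xi,\eta))=\sum_k\rk{g(u(\xi,\zeta_k))}{w}\ip{\zeta_k}{\eta},\qquad f(1)=\rk{g(1)}{w}.\]
Now $\xi^*f_E\zeta=\xi^*\zeta f(1)$ is (\ref{ginv}).

(4) {\em If $\zeta\in E$ has $\zeta_\omega\in V_\omega(E)$ for all $\omega$, then $\zeta\in E^\co$.} Taking $g(x)=\eps(xs(b))v$ in (\ref{ginv}) gives $\ip{\xi}{b\zeta}=\ip\xi\zeta b$ in every $B_\omega$, so $b\zeta=\zeta b$. By (\ref{ubim}), $x=u(\xi,\zeta)-s(\ip\xi\zeta)$ then commutes with $t(Z)=s(Z)$. Suppose that $x\neq0$. Some pure state of $C^*(s(Z),x)$ is nonzero on $xx^*$, and it restricts to a character $\omega$ of $Z$. Extend it to a state $\psi$ of $A$. The vectors of the GNS space killed by $s(m_\omega)$ form a representation of $B_\omega$ via $s$, containing $v_\psi$. Let $P$ be the projection onto it and $g(y)=Pyx^*v_\psi$. Then $\ip{v_\psi}{g(x)}=\psi(xx^*)\neq0$, contrary to (\ref{ginv}).

(5) {\em $V_\omega(E)=E^\co_\omega$.} For $\zeta\in E$, let $d_\zeta(\omega)=\dist(\zeta_\omega,V_\omega(E))$. We first show that if $d_\zeta(\omega)=0$ and $\omega_\nu\to\omega$, then $d_\zeta(\omega_\nu)\to0$. Choose states $\phi_\nu$ of $B_{\omega_\nu}$ and set $h_\nu=(\id\ot\phi_\nu)\Pi_{\omega_\nu}$. Then $h_\nu(u(\xi,\eta))=\ip{\xi}{p_\nu\eta}$, where $p_\nu\eta=\sum_k\zeta_k\phi_\nu(\ip{\zeta_k}{\eta})\in V_{\omega_\nu}(E)$ has norm at most $\|\eta\|$ by Bessel's inequality. So $(h_\nu)$ maps $\CL$ into the quotient $D$ of $\prod_\nu B_{\omega_\nu}$ by the nets tending to zero. The diagonal map $B\to D$ kills $I_\omega$. Representing $D$ faithfully and applying (\ref{ginv}) to $g(x)=(h_\nu(x))v$ for all $v$, we get $\|\ip{e_i}{p_\nu\zeta-\zeta_{\omega_\nu}}\|\to0$, as required.

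Next suppose that $\sup d_\zeta<\gamma$. For each $\omega$, there is $\zeta'\in E$ with $d_{\zeta'}(\omega)=0$ and $\|\zeta'-\zeta\|<\gamma$, and then $d_{\zeta'}<\gamma/3$ near $\omega$. Patching gives $\zeta_1$ with $\|\zeta_1-\zeta\|\leq\gamma$ and $\sup d_{\zeta_1}<\gamma/2$. Iterating, as in Michael's selection theorem, we obtain a limit $\hat\zeta$ with $d_{\hat\zeta}=0$ and $\|\hat\zeta-\zeta\|\leq2\gamma$. It is invariant by (4). Finally, an element of $V_\omega(E)$ has a lift $\zeta$ with $\sup d_\zeta<\gamma$, obtained by cutting off any lift near $\omega$. So $E^\co_\omega$ is dense in the finite-dimensional space $V_\omega(E)$.
\end{proof}

\section{Haar integrals on orbits}\label{secorbit}

In this section and the next, $\CL$ is a compact full $*$-Hopf algebroid. For a state $\phi$ of $B_\omega$, we set $h_\phi=(\id\ot\phi)\Pi_\omega:\CL\to B_\omega$. Equivalently,
\begin{equation}\label{hphi}
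h_\phi(u(\xi,\eta))=\ip{\xi}{p_\phi\eta},
\end{equation}
where $p_\phi\eta\in E^\co_\omega$ is determined by $\ip{\zeta}{p_\phi\eta}=\phi(\ip\zeta\eta)$ for $\zeta\in E^\co_\omega$. To prove positivity, we first compute $*$ on coefficients.

\begin{lemma}\label{lemlambda}
For $E\in\CC$, the formula $\lambda(\eta,\eta')=\eps(Su(\eta',\eta))$ makes $E$ a left Hilbert $B$-module, with norm $\|\ \|_\lambda$ equivalent to the given one. We have
\begin{equation}\label{isom}
\sum_iu(e_i,\eta')^*u(e_i,\eta)=t(\lambda(\eta,\eta')),
\end{equation}
as well as $\lambda(\eta b,\eta')=\lambda(\eta,\eta'b^*)$ and $\lambda(T\eta,\eta')=\lambda(\eta,T^*\eta')$ for morphisms $T$. For any conjugate $(\bar E,R,\bar R)$, there is an antilinear map $k:E\to\bar E$ with
\[ \lambda(\eta,\eta')=\bar R^*(\eta\ot k\eta'),\qquad u(\xi,\eta)^*=u(j\xi,k\eta).\]
\end{lemma}
\begin{proof}
Unitarity says that $u(\xi,\eta)^*=Su(\eta,\xi)$, so (\ref{isom}) is the identity $S(x\o)x\t=t(\eps(Sx))$. Since $t$ is an injective $*$-antihomomorphism into $A$, positivity and the algebraic properties of $\lambda$ follow from (\ref{isom}), (\ref{ubim}) and (\ref{unat}). The map $j\eta\mapsto\lambda(\eta',\eta)$ is right $B$-linear on $\bar E$, so there is a unique $k\eta'$ with $\lambda(\eta,\eta')=\ip{j\eta}{k\eta'}=\bar R^*(\eta\ot k\eta')$.

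Fix $\eta'$ and let $D(\xi)=u(\xi,\eta')^*-u(j\xi,k\eta')$, so that $D(\xi a)=D(\xi)s(a)$. By (\ref{uprod})--(\ref{j}),
\[ \sum_iu(je_i,k\eta')u(e_i,\eta)=u(\bar R,\eta\ot k\eta')=t(\lambda(\eta,\eta')),\]
hence $\sum_iD(e_i)u(e_i,\eta)=0$ for all $\eta$. Writing $R=\sum_l\zeta_l\ot\eta_l$, we also have
\[ \sum_lu(e_i,\eta_l)u(j\xi,\zeta_l)=u(j\xi\ot e_i,R)=s(\ip{e_i}{\xi}).\]
Therefore $D(\xi)=\sum_iD(e_i)s(\ip{e_i}{\xi})=0$.

Applying $*$ twice and then $\eps$ shows that the maps $k$ for $E$ and $\bar E$ are mutually inverse. So $G=kj^{-1}$ is a bijective $B$-linear operator on $\bar E$ with $\lambda(\eta,\eta)=\ip{j\eta}{Gj\eta}$. It is positive and invertible, which gives the equivalence of norms.
\end{proof}

We have $u(\xi,\eta)=\sum_is(\ip{\xi}{e_i})u(e_i,\eta)$, and the matrix $(\ip{e_i}{\xi}\ip{\xi}{e_l})$ is at most $\|\xi\|^2$. By (\ref{isom}), the element $\|\xi\|^2\|\eta\|_\lambda^2-u(\xi,\eta)^*u(\xi,\eta)$ is therefore a sum of elements $y^*y$ with $y\in\CL$. Thus
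\begin{equation}\label{bound} \|u(\xi,\eta)\|\leq\|\xi\|\,\|\eta\|_\lambda\end{equation}
in every $*$-representation on an inner product space. From now on we take $A$ to be the enveloping $C^*$-algebra of $\CL$. Every state of $\CL$, meaning a unital functional with $\psi(x^*x)\geq0$, extends to $A$.

For $E\in\CC$, let $N=\End(E)$ be the $C^*$-algebra of comodule endomorphisms. Left multiplication maps $Z$ into the centre of $N$, and $N_\omega=N/m_\omega N$ acts on $E/I_\omega E$. We have the following orthogonality relation.

\begin{lemma}\label{lemorth}
$N_\omega$ is finite-dimensional. It has a faithful positive trace $\tau$, and $E$ has a left Hilbert module inner product $\mu$, such that the following holds. For $\eta\in E$ and a state $\phi$ of $B_\omega$, let $a_\phi\in N_\omega$ be the positive element with $\tau(na_\phi)=\phi(\lambda(n\eta,\eta))$ for all $n$. Then for all $\xi\in E$,
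\[ h_\phi\big(u(\xi,\eta)^*u(\xi,\eta)\big)=\mu(a_\phi^{1/2}\xi,a_\phi^{1/2}\xi)\quad\text{in }B_\omega.\]
\end{lemma}
\begin{proof}
The map $n\mapsto(n\ot1)\bar R$ is a $Z$-linear Banach space isomorphism $N\to(E\ot_B\bar E)^\co$. So $N_\omega\cong(E\ot_B\bar E)^\co_\omega$ is finite-dimensional by Proposition~\ref{propPi}, and $\tau(n)=(\bar R^*(n\ot1)\bar R)(\omega)$ is a faithful positive functional on it. For positive invertible $g\in N$, we can replace $\bar R,R$ by $(g\ot1)\bar R$, $(1\ot g^{-1})R$, which replaces $\tau$ by $\tau(g\,\cdot\,g)$. We may therefore assume that $\tau$ is a trace. Then $a_\phi\geq0$, as $n\mapsto\phi(\lambda(n\eta,\eta))$ is positive.

Let $\mu(\xi,\xi')=\ip{j\xi}{j\xi'}=\bar R^*(\xi\ot j\xi')$. We have $(1\ot jnj^{-1})\bar R=(n^*\ot1)\bar R$, so $n\mapsto jnj^{-1}$ maps $N$ onto $\End(\bar E)$. Hence each $n\in N$ has a $\mu$-adjoint $n^\sharp\in N$. The same identity gives $\sum_i\mu(ne_i,me_i)=\tau(nm^*)$ in $B_\omega$, so
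\[ \tau(nm)=\sum_i\mu(nme_i,e_i)=\sum_i\mu(me_i,n^\sharp e_i)=\tau(m\,n^{\sharp*}).\]
As $\tau$ is a faithful trace, $n^\sharp=n^*$ in $N_\omega$.

By Lemma~\ref{lemlambda}, $u(\xi,\eta)^*u(\xi,\eta)=u(\xi\ot j\xi,\eta\ot k\eta)$. Pairing with the invariants $(n^*\ot1)\bar R$ shows that $p_\phi(\eta\ot k\eta)=(a_\phi\ot1)\bar R$. So the value of $h_\phi$ is
\[ \ip{\xi\ot j\xi}{(a_\phi\ot1)\bar R}=\mu(\xi,a_\phi\xi)=\mu(a_\phi^{1/2}\xi,a_\phi^{1/2}\xi).\qedhere\]
\end{proof}

\begin{lemma}\label{lemsupp}
Let $J$ be a closed ideal of $B$ and $x=u(\xi,\eta)$ a coefficient of $E\in\CC$. Suppose that for each $\omega$ there is a jointly faithful set of states $\phi$ of $B_\omega$ for which $h_\phi(x^*x)$ lies in the image of $J$. Then there are self-adjoint $T_n\in\End(E)$ with $T_n\eta\to\eta$ and $\dist(T_n\xi,JE)\to0$. In particular, $x$ lies in the closure of $\CL s(J)$ in $A$.
\end{lemma}
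\begin{proof}
Fix $\omega$, and let $q\in N_\omega$ be the supremum of the support projections of the $a_\phi$. By Lemma~\ref{lemorth}, the left ideal $\{n\in N_\omega\mid n\xi\in(J+I_\omega)E\}$ contains each $a_\phi^{1/2}$, so it contains $q$. Also
\[ \phi\big(\lambda((1-q)\eta,(1-q)\eta)\big)=\tau((1-q)a_\phi)=0\]
for each $\phi$, so $(1-q)\eta=0$ in $E/I_\omega E$. A self-adjoint lift $T$ of $q$ thus has $T\xi\in(J+I_\omega)E$ and $T\eta-\eta\in I_\omega E$. Patching these lifts, using the fibre norms of the left Hilbert modules $E/JE$ and $E$, gives the $T_n$. The last statement follows from $x=u(T_n\xi,\eta)+u(\xi,\eta-T_n\eta)$, together with (\ref{ubim}) and (\ref{bound}).
\end{proof}

\begin{theorem}\label{thmorbit}
Let $\CL$ be a compact full $*$-Hopf algebroid over a unital $C^*$-algebra $B$. For each orbit $\omega$ and state $\phi$ of $B_\omega$, there is a unique linear map $h_\phi:\CL\to B_\omega$ with
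\[ h_\phi(s(b)x)=bh_\phi(x),\qquad h_\phi(t(b))=\phi(b)1,\]
\[ t(h_\phi(x\t))x\o=s(h_\phi(x))\quad\text{modulo }s(I_\omega)\CL.\]
It obeys $h_\phi(xs(b))=h_\phi(x)b$ and $h_\phi(x^*x)\geq0$. If $h_\phi(x^*x)=0$ for all $\omega$ and $\phi$, then $x=0$.
\end{theorem}
\begin{proof}
The invariance condition makes sense because $s(I_\omega)\CL=t(I_\omega)\CL$. Take $h_\phi$ from (\ref{hphi}), for which the first two conditions are clear. If $x=u(\xi,\eta)$ and $\zeta\in E^\co$ lifts $p_\phi\eta$, then the two sides of the invariance condition are $u(\xi,\zeta)$ and $s(\ip\xi\zeta)$, which are equal. Also $h_\phi(xs(b))=\ip{\xi}{b\zeta}=h_\phi(x)b$. Positivity is Lemma~\ref{lemorth}, and faithfulness is Lemma~\ref{lemsupp} with $J=0$.

If $h$ is another such map, let $\eta'\in E$ lift $\sum_ie_ih(u(e_i,\eta))$. Then $h(u(\xi,\eta))=\ip{\xi}{\eta'}_\omega$, and invariance says that $u(\xi,\eta')=s(\ip{\xi}{\eta'})$ modulo $s(I_\omega)\CL$. Applying $h_\phi$ gives $\eta'_\omega=p_\phi\eta'\in E^\co_\omega$. For invariant $\zeta$, we have $\ip{\zeta}{\eta'}_\omega=h(t(\ip\zeta\eta))=\phi(\ip\zeta\eta)$. So $\eta'_\omega=p_\phi\eta$ and $h=h_\phi$.
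\end{proof}

\begin{corollary}
We have $u(\xi,\eta)=0$ if and only if there are self-adjoint $T_n\in\End(E)$ with $T_n\xi\to0$ and $T_n\eta\to\eta$. Hence $\CL$ is determined as a $*$-bialgebroid by $\CC$ and its forgetful functor to Hilbert bimodules.
\end{corollary}
\begin{proof}
The criterion follows from Lemma~\ref{lemsupp} with $J=0$ and, conversely, from (\ref{unat}) and (\ref{bound}). It determines all linear relations between coefficients. The operations are given by (\ref{ubim})--(\ref{uprod}) and unitarity.
\end{proof}

\begin{example}
For Hopf $*$-algebras, (C2) follows from (C1) \cite{DK}, but here it cannot be omitted. Let $B=C[0,1]$, and let $K$ be the ideal of the pair algebroid $B\ot B$ spanned by the $a\ot b$ where $a,b$ have disjoint closed supports. It is stable under $S$ and $*$. It is a coideal since $a\ot1\ot b=a\ot c\ot b+a\ot(1-c)\ot b$, where $c=0$ near the support of $a$ and $c=1$ near that of $b$. The quotient obeys (C1) and has $Z=\C$. A left $B$-linear invariant map $h$ to $B$ has $h(t(b))\in Z$, and $ah(t(b))=0$ for disjoint supports. So $h(t(b))=0$ unless $b$ has support $[0,1]$, and a partition of unity gives $h=0$.
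\end{example}

\section{Global Haar integrals}\label{secglobal}

\begin{definition}
An {\em expectation} on $\CL$ is a unital linear map $\kappa:\CL\to B$ with $\kappa(s(a)xs(b))=a\kappa(x)b$ and $\kappa(x^*x)\geq0$. It has {\em full support} if, for every closed ideal $J$ of $B$ and every state $\psi$ of $\CL$ vanishing on $s(J)$,
\[ \kappa(x^*x)\in J\quad\Longrightarrow\quad\psi(x^*x)=0.\]
A {\em Haar integral} is an expectation $h$ with $t(h(x\t))x\o=s(h(x))$ for all $x$.
\end{definition}

Classically, an expectation is a continuous family of probability measures on the fibres of the source map, and full support says that each of them is faithful on the coefficient functions on its fibre. For $B=\C$, an expectation of full support is a faithful state. By Theorem~\ref{thmorbit}, a Haar integral $h$ is determined by the field of states $ht:B\to Z$. Such an $h$ need not exist.

\begin{example}
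Let $B=C[0,1]$ with $s=t$, and let $\CL\cong B\oplus\C$ be generated over $B$ by a central self-adjoint grouplike $\sigma$, with $\sigma^2=1$ and $b\sigma=b$ whenever $b(0)=0$. This is compact, and describes a bundle of groups with fibre $\mathbb Z/2$ at $0$ and trivial fibres elsewhere. A Haar integral would have $h(\sigma)=1$ on $(0,1]$ by linearity and $h(\sigma)(0)=0$ by invariance, which is impossible.
\end{example}

In this example there is no expectation of full support at all. We show that this is the only obstruction to a Haar integral of full support.

\subsection{A semigroup of contractions}
Let $C(Y)$ be the centre of $B$ and $Y_\omega$ the fibre of $Y\to\Omega$. For $E\in\CC$, let $E^B$ be the space of vectors commuting with $B$. Both $\ip{\ }{\ }$ and $\lambda$ make it a Hilbert $C(Y)$-module, and we write $|\zeta|=\lambda(\zeta,\zeta)^{1/2}\in C(Y)$ for $\zeta\in E^B$. For $\eta\in E$ let $\|\eta\|_\omega=\|\lambda(\eta,\eta)_\omega\|^{1/2}$, so that $\|\zeta\|_\omega=\max_{Y_\omega}|\zeta|$ on $E^B$.

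Let $\CK$ be the set of families of linear maps $T:E\to E^B$, $E\in\CC$, which commute with morphisms, are contractive for $\|\ \|_\lambda$, and fix $1\in B$. This set is closed under composition and under combinations $\sum_rz_rT_r$ with $(z_r)$ a partition of unity on $Y$. By naturality, each $T\in\CK$ fixes invariant vectors and commutes with left multiplication by $Z$. The latter implies that $\|T\eta\|_\omega\leq\|\eta\|_\omega$.

An expectation $\kappa$ defines natural maps $T_\kappa=(\id\ot\kappa)\delta$, with $\ip{\xi}{T_\kappa\eta}=\kappa(u(\xi,\eta))$. They take values in $E^B$ by (\ref{ubim}). They need not be contractive, since the two inner products on $E^B$ can differ, but this can be corrected.

\begin{lemma}\label{lemP}
For each expectation $\kappa$ there is $P_\kappa\in\CK$ which equals $\kappa t$ on $B$ and obeys
\begin{equation}\label{var}
\kappa\big(t(\lambda(\eta,\eta))\big)-|P_\kappa\eta|^2=\sum_i\kappa(x_i^*x_i),\qquad x_i=u(e_i,\eta)-s\big(\kappa(u(e_i,\eta))\big).
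\end{equation}
Moreover, $|P_\kappa\eta-\zeta|^2=\ip{T_\kappa\eta-\zeta}{T_\kappa\eta-\zeta}$ for all $\zeta\in E^\co$.
\end{lemma}
\begin{proof}
For $\zeta\in E^B$, the map $\lambda(\,\cdot\,,\zeta):E\to B$ is a bimodule map by Lemma~\ref{lemlambda}. So it equals $\ip{Q\zeta}{\,\cdot\,}$ for a unique $Q\zeta\in E^B$. The operator $Q$ on $(E^B,\ip{\ }{\ })$ is positive. It is invertible, as we see by applying the equivalence of norms to $\zeta z$ for $z\in C(Y)$. It commutes with morphisms and is the identity for $E=B$, so it fixes invariants. Set $P_\kappa=Q^{-1/2}T_\kappa$. The last statement then holds since $|Q^{-1/2}\zeta|^2=\ip\zeta\zeta$ on $E^B$. In particular,
\[ |P_\kappa\eta|^2=\sum_i\kappa(u(e_i,\eta))^*\kappa(u(e_i,\eta)).\]
Together with (\ref{isom}) this gives (\ref{var}), which shows that $P_\kappa$ is contractive.
\end{proof}

\begin{lemma}\label{lemloc}
Let $\kappa$ be an expectation of full support.

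(1) If $b\geq0$ and $b\notin I_\omega$, then $\kappa(t(b))\in C(Y)$ is strictly positive on $Y_\omega$.

(2) If $y,y'\in Y_\omega$, $\zeta\in E^B$ and $\gamma>0$, then $|T\zeta|(y)\leq|\zeta|(y')+\gamma$ for some $T\in\CK$.
\end{lemma}
\begin{proof}
(1) Let $y\in Y_\omega$, and let $J\supseteq I_\omega$ be the proper closed ideal of $B$ generated by the functions vanishing at $y$. Choose states $\rho,\phi$ of $B_\omega$ with $\rho(J)=0$ and $\phi(b)>0$. By Theorem~\ref{thmorbit}, $\rho h_\phi$ is a state of $\CL$ vanishing on $s(J)$, and it is nonzero on $t(b)=t(b^{1/2})^*t(b^{1/2})$. Hence $\kappa(t(b))\notin J$.

(2) Choose $z\geq0$ in $C(Y)$ with $z(y')>0$, supported where $|\zeta|\leq|\zeta|(y')+\gamma$. By (1), $c=\kappa(t(z^2))$ has $c(y)>0$. Let $c'=1/\max(c,c(y))\in C(Y)$. Then
\[ \kappa'(x)=c'\kappa(t(z)xt(z))+(1-cc')\kappa(x)\]
is an expectation, and (\ref{var}) gives
\[ |P_{\kappa'}\zeta|^2(y)\leq\frac{\kappa(t(z^2|\zeta|^2))(y)}{\kappa(t(z^2))(y)}\leq(|\zeta|(y')+\gamma)^2.\qedhere\]
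\end{proof}

\begin{proposition}\label{propav}
Suppose that there is an expectation $\kappa$ of full support. For any $\eta\in E\in\CC$ and $\gamma>0$, there are $T\in\CK$ and $\zeta'\in E^\co$ with $\|T\eta-\zeta'\|_\lambda\leq\gamma$.
\end{proposition}
\begin{proof}
By patching both $T$ and $\zeta'$, it is enough to obtain $\|T\eta-\zeta'\|_\omega<\gamma$ at a given $\omega$. By Lemma~\ref{lemloc}(2), the function $y\mapsto\inf_{T\in\CK}|T\eta|(y)$ has a constant value $m$ on $Y_\omega$. Partitions of unity on $Y$ give $T_n\in\CK$ with $|T_n\eta|\leq m+1/n$ on all of $Y_\omega$. As $\CK$ is convex, the parallelogram law gives
\[ \|T_n\eta-T_{l}\eta\|_\omega^2\leq2(m+1/n)^2+2(m+1/l)^2-4m^2.\]
The restriction of the Hilbert module $E^B$ to $Y_\omega$ is complete, so there is $\zeta\in E^B$ with $\|T_n\eta-\zeta\|_\omega\to0$.

On $Y_\omega$ we have $|\zeta|=m$, hence $\kappa(t(|\zeta|^2))=m^2$ there since $\kappa t$ is $Z$-linear. We also have $|P_\kappa\zeta|\geq m$ on $Y_\omega$, by the definition of $m$. So (\ref{var}) for $\zeta$ gives $\kappa(x_i^*x_i)\in I_\omega$ for all $i$. Fix a state $\phi$ of $B_\omega$. Full support implies that $\rho h_\phi(x_i^*x_i)=0$ for every state $\rho$ of $B_\omega$, so $h_\phi(x_i)=0$. This says that $(T_\kappa\zeta)_\omega=p_\phi\zeta$. Let $\zeta'\in E^\co$ lift $p_\phi\zeta$. By the last part of Lemma~\ref{lemP}, $\|P_\kappa\zeta-\zeta'\|_\omega=0$. We can therefore take $T=P_\kappa T_n$ for large $n$.
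\end{proof}

\subsection{Existence of the Haar integral}

\begin{theorem}\label{thmglobal}
Let $\CL$ be a compact full $*$-Hopf algebroid over a separable unital $C^*$-algebra $B$, generated by $s(B)$, $t(B)$ and countably many further elements. Then $\CL$ has a Haar integral of full support if and only if it has an expectation of full support.
\end{theorem}
\begin{proof}
Let $\kappa$ have full support. By (\ref{uprod}), there are countably many $E_l\in\CC$, including $B$, whose coefficients span $\CL$. Choose a sequence $(\eta_i)$ in their disjoint union which contains a dense subset of each. Set $U_0=P_\kappa$. Applying Proposition~\ref{propav} to $(U_{n-1}\eta_1,\dots,U_{n-1}\eta_n)$ in a direct sum, we inductively find $U_n=T_nU_{n-1}$ with $T_n\in\CK$ such that $U_n\eta_i$ is within $1/n$ of an invariant vector for $i\leq n$. Elements of $\CK$ are contractions fixing invariants, so
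\[ \|U_{n'}\eta_i-U_n\eta_i\|_\lambda\leq2/n\qquad(n'\geq n\geq i).\]
Hence $U_n$ converges pointwise on each $E_l$ to a map $p:E_l\to E_l^\co$.

On $B$, the limit is a unital $Z$-linear contraction $B\to Z$, so $\phi_\omega(b)=p(b)(\omega)$ is a state of $B_\omega$. It is faithful. Indeed, if $b\geq0$ and $b\notin I_\omega$, then $U_0b$ has a positive lower bound on $Y_\omega$ by Lemma~\ref{lemloc}(1). The $T_n$ preserve this bound, since on $B$ they are unital, positive and $Z$-linear.

For $\zeta\in E_l^\co$, naturality with respect to $\zeta^*:E_l\to B$ gives $\ip{\zeta}{p\eta}=p(\ip\zeta\eta)$. So $(p\eta)_\omega=p_{\phi_\omega}\eta$, and $\ip{\xi}{p\eta}\in B$ has image $h_{\phi_\omega}(u(\xi,\eta))$ in each $B_\omega$. As $B$ embeds in $\prod_\omega B_\omega$, there is therefore a linear map $h:\CL\to B$ with $h(x)_\omega=h_{\phi_\omega}(x)$ for all $x,\omega$. It is an expectation by Theorem~\ref{thmorbit}. For a coefficient $x=u(\xi,\eta)$ of $E_l$,
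\[ t(h(x\t))x\o=u(\xi,p\eta)=s(\ip{\xi}{p\eta})=s(h(x)),\]
so $h$ is a Haar integral. If $h(x^*x)\in J$, then $x$ is in the closure of $\CL s(J)$ by Lemma~\ref{lemsupp}, and so lies in the left kernel of every state vanishing on $s(J)$. Thus $h$ has full support. The converse is immediate.
\end{proof}

\begin{remark}
By (\ref{bound}), $\CL$ then acts faithfully by adjointable operators on its Hilbert $B$-module completion for $h(x^*y)$, which is the regular representation. The criterion in the theorem refers only to the inclusion $s(B)\subseteq\CL$ and not to the coproduct. For example, it holds if $s(B)$ is central and $A$ is a continuous field over $Y$, because a separable unital continuous field with nonzero fibres has a continuous field of faithful states \cite{Bla}.
\end{remark}

\section{Peter-Weyl theorem and Tannaka-Krein duality}\label{secTK}

In the ergodic case, Theorem~\ref{thmorbit} already gives a $B$-valued Haar integral for every state of $B$, with no further hypothesis. We now classify this case, starting only from a $*$-bialgebroid.

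A {\em unitary tensor category} $\CD$ is an essentially small rigid $C^*$-tensor category with direct sums, subobjects and simple unit. It is semisimple and has standard solutions of the conjugate equations \cite{LR97,NT}. These are unique up to a unitary, are closed under tensor products and under interchange of $R,\bar R$, and transposition with respect to them commutes with adjoints. They obey $\bar R^*\bar R=d_X$, the dimension of the object $X$.

An {\em action} of $\CD$ on $B$ is a unitary tensor functor $F$ to the category of f.g.p.\ right Hilbert $B$-modules with a unital left $*$-action of $B$. Given $F$, let $\CL(F)$ be spanned by symbols $u_X(\xi,\eta)$, antilinear in $\xi\in F(X)$ and linear in $\eta\in F(X)$, modulo the relations $u_{X'}(\xi,F(T)\eta)=u_X(F(T)^*\xi,\eta)$ for $T:X\to X'$. By semisimplicity,
\begin{equation}\label{PW}
\CL(F)=\bigoplus_{\alpha}\overline{F(\alpha)}\ot_\C F(\alpha),
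\end{equation}
where $\alpha$ runs over the simple objects up to isomorphism and the bar denotes the conjugate vector space. Setting $s(a)t(b)=u_1(a^*,b)$ and taking (\ref{ucop}) and (\ref{uprod}) as definitions makes this a left bialgebroid, as in \cite{Hai,Szl}. It is a $*$-bialgebroid with $\theta(u(\xi,\eta))=u(\eta,\xi)$, and each $F(X)$ is a unitary comodule with coefficients $u_X$.

\begin{theorem}\label{thmTK}
Let $B$ be a unital $C^*$-algebra.

(1) For any action $F$ of a unitary tensor category $\CD$ on $B$, the $*$-bialgebroid $\CL(F)$ is an ergodic compact full $*$-Hopf algebroid with
\[ u(\xi,\eta)^*=u(j\xi,j\eta),\qquad Su(\xi,\eta)=u(j\eta,j\xi),\]
where $j$ is defined by standard solutions. Its Haar integrals obey, for simple $\alpha,\beta$,
\begin{equation}\label{schur}
h_\phi\big(u_\alpha(\xi,\eta)^*u_\beta(\xi',\eta')\big)=\frac{\delta_{\alpha\beta}}{d_\alpha}\,\ip{j\xi}{j\xi'}\,\phi(\ip{j\eta'}{j\eta}),
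\end{equation}
and $F$ lifts to a unitary monoidal equivalence $\CD\simeq\CC(\CL(F))$.

(2) If $\CL$ is any ergodic compact $*$-bialgebroid over $B$, then $\CC(\CL)$ is a unitary tensor category and $\CL\cong\CL(F)$ as a $*$-bialgebroid, for $F$ the forgetful functor. In particular, $\CL$ has the Peter-Weyl decomposition (\ref{PW}) and admits the structure of a full $*$-Hopf algebroid with $\theta=*\circ S$.
\end{theorem}
\begin{proof}
(1) For a morphism $T$, we have $jF(T)=F(\bar T)j$ with $\bar T$ the transpose of $T^*$, and $T\mapsto\bar T$ commutes with adjoints. So $*$ is well defined and independent of the standard solutions. It is involutive as the maps $j$ for $X$ and $\bar X$ are mutually inverse. It is antimultiplicative as $j(\xi\ot\xi')=j\xi'\ot j\xi$, and $s,t$ preserve it as $j(b)=b^*$ on the unit. It commutes with $\theta$, so $S=*\circ\theta$ is an antialgebra map with $S^2=\id$ and $St=s$. For $x=u_X(\xi,\eta)$ and a frame $(f_l)$ of $F(\bar X)$, the left hand side of (\ref{S1}) is
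\begin{align*}
\sum_{i,l}u(je_i,f_l)u(e_i,\eta)\ot u(f_l,j\xi)&=\sum_lu(\bar R,\eta\ot f_l)\ot u(f_l,j\xi)\\
&=\sum_lt(\ip{j\eta}{f_l})\ot u(f_l,j\xi)=1\ot u(j\eta,j\xi),
\end{align*}
as required. Applying $\theta$ to both factors and flipping gives (\ref{S2}). The conditions (\ref{fullstar}) follow from $x^*=S(\theta x)$, $S^2=\id$ and the properties of $\theta$.

For a state $\phi$ of $B$, define $h_\phi$ by $s(a)t(b)\mapsto a\phi(b)$ on the unit summand of (\ref{PW}) and by zero on the others. The unit occurs in $\beta\ot\bar\alpha$ only for $\beta=\alpha$, and then once, via the isometry $d_\alpha^{-1/2}\bar R$. Applying this to $u(\xi'\ot j\xi,\eta'\ot j\eta)$ gives (\ref{schur}). For states $\rho,\phi$, the form $\rho h_\phi(x^*x')$ is thus a direct sum of tensor products of positive semidefinite forms. On given finite-dimensional subspaces of the factors, we can make these forms definite by the choice of $\rho,\phi$. So the $\rho h_\phi$ are jointly faithful states. Since $\sum_iu(e_i,\eta)^*u(e_i,\eta)=t(\ip{j\eta}{j\eta})$, their GNS representations are bounded by the argument for (\ref{bound}). This proves (C2), while (C1) and ergodicity are clear from (\ref{PW}).

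Also by (\ref{PW}), $F(\alpha)^\co=0$ for $\alpha\neq1$. So the $h_\phi$ just defined are those of Theorem~\ref{thmorbit}, and Frobenius reciprocity shows that $\CD\to\CC(\CL(F))$ is fully faithful. The target is semisimple, being a rigid $C^*$-tensor category with simple unit. If $E$ is one of its simple objects, then
\[ \delta:E\to\bigoplus_\alpha\big(E\ot_B\overline{F(\alpha)}\big)\ot_\C F(\alpha)\]
is injective and is a morphism for the coactions on the last factors. Composing with a suitable linear functional on some $E\ot_B\overline{F(\alpha)}$ gives a nonzero morphism $E\to F(\alpha)$. Hence $E\cong F(\alpha)$.

(2) The unit of $\CC(\CL)$ is simple by ergodicity. By (C1) and (\ref{ubim})--(\ref{unat}), sending each symbol to the corresponding coefficient is a surjective map of $*$-bialgebroids $\pi:\CL(F)\to\CL$. Let $\Pi:\CL\to B\ot B$ be the map of Proposition~\ref{propPi} for the unique orbit. Checking on each summand of (\ref{PW}), we have $h_\phi=(\id\ot\phi)\Pi\pi$ on $\CL(F)$. If $x$ lies in the ideal $\ker\pi$ then so does $x^*x$. Hence $h_\phi(x^*x)=0$ for all $\phi$, and $x=0$ by (1).
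\end{proof}

\begin{example} (Quantum gauge groupoids.)
Let $H$ be a CQG algebra and $B\subseteq P$ the $H$-Galois extension given by a free action of the compact quantum group on a unital $C^*$-algebra \cite{BDH}. For a unitary corepresentation matrix $v$, let $F(v)$ consist of the tuples $(\xi_i)$ in $P$ with coaction $\xi_i\mapsto\sum_k\xi_k\ot v_{ki}^*$, and set $\ip\xi\eta=\sum_i\xi_i^*\eta_i$. With the tensor structure given by the product of $P$, this is an action on $B$ of the category of finite-dimensional unitary corepresentations, and every action of this category arises in this way \cite{Nes,BDH}. Decomposing $P$ into spectral subspaces, the map $u(\xi,\eta)\mapsto\sum_i\xi_i^*\ot\eta_i$ identifies $\CL(F)$ with the Ehresmann-Schauenburg algebroid $\CL(P,H)$. It carries $\theta$ to the map $p\ot q\mapsto q^*\ot p^*$ of \cite[Sec.~4.1]{BHM}.

Classically, Ehresmann's theorem says that a transitive groupoid is the gauge groupoid of a principal bundle. Theorem~\ref{thmTK} and Woronowicz's duality \cite{Wor88} give its quantum form: an ergodic compact $*$-bialgebroid is such an $\CL(P,H)$ if and only if $\CC(\CL)$ has a unitary fibre functor to Hilbert spaces. This can fail. The Fibonacci category acts on $\C^2$ through its regular module category, but it has an object of dimension strictly between $1$ and $2$ and so has no unitary fibre functor.
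\end{example}

\end{document}
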